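\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{condition}[thm]{Condition}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hG}{\widehat G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title[Learning DAGs without faithfulness]{Learning Directed Acyclic Graphs without Faithfulness: Short Cycles and Weak Edges Are the Only Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study penalized likelihood estimation of the directed acyclic graph (DAG) of a Gaussian structural equation model with $p\gg n$. We assume no form of faithfulness, no equality or ordering of the error variances, and nothing about other orderings of the variables. For every DAG of bounded in-degree and every choice of edge weights with bounded variances and precision matrix, we bound the number of parent sets that a global minimizer gets wrong. The bound is a constant times the number of edges that are weaker than order $(\log p/n)^{1/4}$ or lie on a cycle of length three or four in the skeleton. Both exceptions are unavoidable. In particular, if the skeleton has girth at least five and the weights are at least $b$ in absolute value, then the Markov equivalence class is recovered exactly from the minimax number $b^{-4}\log p$ of samples. These statements use a penalty that is quadratic in the in-degree, and they hold for the usual $\ell_0$ penalty when longer cycles are also counted. We further show that a DAG of bounded degree and large girth is, up to equivalence, the unique sparsest representation of its distribution for \emph{all} nonzero weights. Finally, a linear program without acyclicity constraints attains the same recovery guarantee in polynomial time.
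\end{abstract}

\maketitle

\section{Introduction}

A score-based method estimates a DAG by solving
\begin{equation}\label{eq:est}
\hG\in\operatorname*{arg\,min}_{H}Q(H),
\end{equation}
where $Q$ adds a sparsity penalty to a measure of fit. Many different DAGs fit a Gaussian distribution perfectly, so a guarantee for \eqref{eq:est} has to explain why the penalty prefers the right one. Existing explanations assume that certain cancellations among the edge weights do not occur, or that the error variances are special. This paper shows that neither assumption is needed away from the short cycles of the graph. Cancellations along longer cycles may occur freely. They mislead tests of conditional independence, but they do not mislead the score.

\subsection{Background}
Let $X=(X_1,\dots,X_p)$ satisfy
\begin{equation}\label{eq:sem}
X=B^TX+\varepsilon,\qquad \varepsilon\sim N_p(0,\Omega),
\end{equation}
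where $\Omega$ is positive and diagonal and the nonzero entries $B_{ij}$ are the edges $i\to j$ of a DAG $G$. Write $\Sigma$ for the covariance of $X$, $\Theta=\Sigma^{-1}$, and $\hS$ for the sample second moment matrix of $n$ independent copies. We use the penalized Gaussian likelihood
\begin{equation}\label{eq:score}
Q(H)=\sum_{v=1}^p\log\widehat\sigma^2\big(v\mid\pa_H(v)\big)+\lambda\Phi(H),
\qquad
\Phi(H)=\sum_{v=1}^p\varphi\big(|\pa_H(v)|\big),
\end{equation}
where $\widehat\sigma^2(v\mid S)$ is the residual variance of the least squares regression of $X_v$ on $X_S$. The function $\varphi$ is one of
\[
\varphi_1(k)=k,\qquad \varphi_2(k)=k(k+3)/2 .
\]
The first gives the $\ell_0$ penalty of BIC. The second charges two units for each edge and one for each pair of parents of a common child.

\subsection{Motivation}
\citet{aaz} gave finite-sample support recovery guarantees for a score-based estimator without faithfulness. They showed that the estimate has the support of one of the DAGs obtained by regressing along some ordering of the variables. Their conditions bound the sparsity and the smallest coefficient of these regressions over \emph{all} orderings. This is costly even for a stationary Markov chain with coefficient $1/2$. The regression of $X_p$ on $X_1$ has coefficient $2^{1-p}$, so their conditions require $n$ of order at least $4^p$. Three questions remain.
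\begin{enumerate}
\item \emph{Support recovery.} Does \eqref{eq:est} recover $G$, up to Markov equivalence, when $p\gg n$ and only the edges of $G$ are assumed strong?
\item \emph{Identifiability.} For which graphs does sparsity single out $G$ at every value of the parameters?
\item \emph{Computation.} Can the guarantee be attained in polynomial time?
\end{enumerate}

Sections~\ref{sec:prelim} and~\ref{sec:nbhd} set up the problem. Section~\ref{sec:main} answers the first question and Section~\ref{sec:app} the other two. Sections~\ref{sec:comp} and~\ref{sec:disc} compare and discuss the results. The main argument is in Section~\ref{sec:outline}, and the appendices complete the proofs.

\subsection{Previous work}
The PC algorithm and greedy equivalence search are consistent in high dimensions under strong faithfulness \citep{kb,nhm}, a condition that fails on a large part of the parameter space \citep{urby}. \citet{vb} replaced it by a beta-min condition over all orderings and bounded the $\ell_2$ error of the $\ell_0$-penalized likelihood estimator. \citet{zc} obtained selection consistency under a condition of the same type. \citet{ru} showed that the sparsest permutation is correct exactly when the true class is the unique sparsest Markov representation, and that this is weaker than faithfulness. Later methods take this property as a hypothesis \citep[e.g.][]{nzzz,oop}. Another line of work imposes conditions that identify the DAG itself, typically on the error variances \citep{pb,gta,sklp}.

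Some results exploit the shape of the graph. For polytrees, where no cancellation is possible, \citet{lhl} found the optimal sample size. \citet{ss} use the scarcity of short paths to speed up PC, under a faithfulness assumption. \citet{zs} showed that, for minimal models, violations of faithfulness outside triangles are detectable.

\subsection{Contributions}
\begin{enumerate}
\item \emph{Support recovery.} Theorem~\ref{thm:main} bounds the number of errors of \eqref{eq:est} by the number of edges that are weak or lie on a short cycle. It applies to every DAG of bounded in-degree. Theorem~\ref{thm:lower} shows that both kinds of edges defeat every estimator.
\item \emph{Identifiability.} All orientations and all nonzero weights of a skeleton are identified by the penalty $\varphi_2$ if and only if its girth is at least five. For large girth the ordinary edge count suffices, against all competing DAGs (Theorem~\ref{thm:ident}).
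\item \emph{Computation.} A covering linear program achieves a bound of the same form (Theorem~\ref{thm:lp}).
\end{enumerate}

\subsection*{Notation and terminology}
Cycles, girth, degree and paths refer to the skeleton. We write $|H|$ for the number of edges of $H$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. The principal submatrix on $S$ is $\Sigma_S$, and $\Sigma_S^{-1}$ is padded with zeros to size $p\times p$ when needed. The constants $c_1,c_2,\dots$ are positive and universal, and $p\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families and Markov equivalence}
The \emph{family} of a vertex $v$ in a DAG $H$ is $\{v\}\cup\pa_H(v)$, and $v$ is its \emph{head}. The list $\cL(H)$ contains every family with at least two members. The head is recorded if the family has at least three members, and is forgotten otherwise. We measure the error of $H$ by
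\[
N(H)=|\cL(H)\,\triangle\,\cL(G)| .
\]
If $N(H)=0$, then $H$ and $G$ have the same skeleton and v-structures, so they are Markov equivalent \citep{vp}. If $G$ has no triangle, the converse holds too, since any two parents of a vertex then form a v-structure.

\subsection{Short cycles and weak edges}

\begin{defn}
Fix $b\in(0,1]$ and $g\ge4$. An edge $i\to j$ of $G$ is \emph{good} if $|B_{ij}|\ge b$ and it lies on no cycle of length at most $g$. Let $G^\circ$ be the subgraph of good edges, and let $r=r(b,g)$ be the number of other edges. A family of $G$ is \emph{good} if it has at least two members and all edges into its head are good.
\end{defn}

Whether an edge is good depends only on the skeleton and on its own weight.

\begin{example}\label{ex:five}
Let $X_{j+1}=X_j+\varepsilon_{j+1}$ for $j=1,2,3$, and $X_5=X_4-X_1+\varepsilon_5$. The skeleton is a five-cycle, and all edges are good for $b=1$, $g=4$. Yet $X_1$ and $X_5$ are independent. The PC algorithm deletes the edge $1\to5$ even with infinite data.
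\end{example}

Throughout, $M\ge1$ is any number such that
\begin{equation}\label{eq:M}
\|\Theta\|\le M\qquad\text{and}\qquad\max_j\Sigma_{jj}\le M .
\end{equation}

\section{Neighbourhood regression}\label{sec:nbhd}

For $v\notin S$, let $w=w(v,S)\in\mathbb R^p$ be the vector for which $w^TX$ is the residual of the population regression of $X_v$ on $X_S$, scaled to unit variance. It is supported on $F=S\cup\{v\}$. With $J=\Sigma_F^{-1}$, block inversion and $w^T\Sigma w=1$ give
\begin{equation}\label{eq:w}
ww^T=\Sigma_F^{-1}-\Sigma_S^{-1}=J_{\cdot v}J_{v\cdot}/J_{vv},\qquad \|w\|_2^2\le M .
\end{equation}
For a DAG $H$, put
\[
\Theta_H=\sum_v w(v,\pa_H(v))\,w(v,\pa_H(v))^T .
\]
This is the precision matrix of the best fit to $\Sigma$ that factorizes according to $H$. We say that $H$ \emph{represents} $\Sigma$ if $\Theta_H=\Theta$, as is the case for $G$. A family \emph{covers} each pair of its members, and $(\Theta_H)_{ij}=0$ unless a family of $H$ covers $\{i,j\}$. This is the familiar link between the precision matrix and the moral graph \citep{lb}.

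We call $\{i,j\}$ a \emph{wedge} if $i\to c\leftarrow j$ in $G^\circ$ for some $c$.

\begin{lemma}\label{lem:entries}
\begin{enumerate}
\item[(a)] A good edge $i\to c$ is covered in $G$ only by the family of $c$, and $|\Theta_{ic}|\ge b/M$.
\item[(b)] If $i-c-j$ is a path in $G^\circ$, then $i$ and $j$ are nonadjacent in $G$ and $c$ is their only common neighbour. If $i\to c\leftarrow j$, then $\{i,j\}$ is covered in $G$ only by the family of $c$, and $|\Theta_{ij}|\ge b^2/M$. Otherwise $\Theta_{ij}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any other adjacency or common neighbour would put a good edge on a cycle of length three or four. The family of $c$ contributes $-B_{ic}/\Omega_{cc}$ to $\Theta_{ic}$ and $B_{ic}B_{jc}/\Omega_{cc}$ to $\Theta_{ij}$, and $\Omega_{cc}\le\Sigma_{cc}\le M$.
\end{proof}

In particular, a good family shares no pair with another family of $G$. The next lemma shows that its head is visible in $\Theta$.

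\begin{lemma}\label{lem:head}
Let $F$ be a good family with head $c$ and $|F|\ge3$. For $a\in F$ put $w^a=w(a,F\setminus\{a\})$ and
\[
d(a)=\max_{i\ne j\in F}|\Theta_{ij}-w^a_iw^a_j| .
\]
Then $d(c)=0$, and $d(a)\ge b/(2M^3)$ for $a\ne c$.
\end{lemma}

\section{Support recovery}\label{sec:main}

\subsection{Assumptions}

\begin{condition}\label{cond}
The in-degrees of $G$ are at most $D$, where $D\ge2$, and \eqref{eq:est} ranges over all DAGs with this property. Either $(\varphi,g)=(\varphi_2,4)$ or $(\varphi,g)=(\varphi_1,2D)$.
\end{condition}

Out-degrees are unrestricted. All of $D$, $M$ and $b$ may depend on $n$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}, let $b\in(0,1]$, and suppose that
\begin{equation}\label{eq:lambda}
c_1M^4D^9\,\frac{\log p}{n}\;\le\;\lambda\;\le\;\frac{c_2\,b^4}{M^8D}.
\end{equation}
Then with probability at least $1-1/p$, every global minimizer $\hG$ satisfies
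\[
N(\hG)\le20D^7\,r(b,g).
\]
\end{thm}

\begin{cor}\label{cor:exact}
Assume Condition~\ref{cond}. Suppose that $G$ has no cycle of length at most $g$ and that all its weights are at least $b\in(0,1]$ in absolute value. If
\[
n\ge(c_1/c_2)\,M^{12}D^{10}\,b^{-4}\log p,
\]
then \eqref{eq:lambda} can be satisfied, and for any such $\lambda$, with probability at least $1-1/p$, every $\hG$ is Markov equivalent to $G$.
\end{cor}

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(a)] Every undirected graph with a cycle of length three or four is the skeleton of a model \eqref{eq:sem} with the following property. Some DAG $H$ that is not Markov equivalent to $G$ represents $\Sigma$ and has $\Phi(H)\le\Phi(G)$ for every nondecreasing $\varphi$.
\item[(b)] Let $r\le p$ be a multiple of four. For every estimator and every $n$, there is a model with $D=2$, $M=4$ and $r(1/2,4)=r$ on which the expected value of $N$ is at least $r/2$.
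\item[(c)] Let $b\le1/4$ and $p\ge6$. For every estimator, there is a model whose skeleton is a forest, with $D=M=2$ and all weights equal to $b$, on which it misses the Markov equivalence class with probability at least $1-(nb^4+\log2)/\log\lfloor p/3\rfloor$.
\end{enumerate}
\end{thm}

\subsection{Discussion}
For fixed $D$ and $M$, the smallest admissible $\lambda$ has the usual order $\log p/n$, and one may then take $b$ of order $(\log p/n)^{1/4}$. Theorem~\ref{thm:lower} shows that, with $\varphi_2$, the cycle length four, the linear dependence on $r$, and the sample size $b^{-4}\log p$ are all optimal. The Markov chain of the introduction needs only $O(\log p)$ samples, and so does a disjoint union of copies of Example~\ref{ex:five}.

\section{Applications}\label{sec:app}

\subsection{The sparsest representation}
The next result has no quantitative assumption and no bound on the in-degrees of the competitor.

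\begin{thm}\label{thm:ident}
Let the edge weights of $G$ be arbitrary nonzero numbers, and let $H$ be any DAG that represents $\Sigma$ and is not Markov equivalent to $G$.
\begin{enumerate}
\item[(a)] If $G$ has girth at least five, then $\Phi(H)>\Phi(G)$ for $\varphi=\varphi_2$.
\item[(b)] If $G$ has maximum degree $\Delta\ge1$ and girth greater than $2(\Delta+1)^{2\Delta+3}$, then $|H|>|G|$.
\end{enumerate}
\end{thm}

Part (a) and Theorem~\ref{thm:lower}(a) characterize the skeletons on which $\varphi_2$ always identifies the equivalence class. Part (b) says that on graphs of large girth the sparsest Markov representation assumption of \citet{ru} holds automatically. Their algorithm is therefore correct there at every parameter value.

\subsection{Learning in polynomial time}
Optimizing a score over DAGs is NP-hard in general \citep{chm}. Here the acyclicity constraint can be dropped. Let $G$ have maximum degree at most $\Delta\ge2$. Put $L=M(\Delta+1)$ and $\delta=c_3M\sqrt{\log p/n}$, with $c_3$ as in \eqref{eq:event} below.
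\begin{enumerate}
\item For each $u$, minimize $\|\theta\|_1$ subject to $\|\hS\theta-e_u\|_\infty\le L\delta$ \citep{cll}. Collect the solutions as columns and average the resulting matrix with its transpose to get $\widehat\Theta$. Let $\cP$ be the set of pairs with $|\widehat\Theta_{ij}|>b^2/(2M)$.
\item With one variable $z_F\ge0$ for each clique $F$ of $\cP$ with $2\le|F|\le\Delta+1$, solve
\begin{equation}\label{eq:lp}
\min\sum_F\varphi_2(|F|-1)\,z_F\quad\text{subject to}\quad\sum_{F\supset e}z_F\ge1\ \text{ for all }e\in\cP .
\end{equation}
\item List the sets with $z_F>1/2$. If $|F|\ge3$, choose as head the $a\in F$ that minimizes $d(a)$, computed from $\hS$ and $\widehat\Theta$. Call the resulting list $\widehat\cL$.
\end{enumerate}

\begin{thm}\label{thm:lp}
If $b\in(0,1]$ and $n\ge c_4M^{12}\Delta^4b^{-4}\log p$, then with probability at least $1-1/p$ the procedure runs in time $\Delta^{O(\Delta)}\operatorname{poly}(n,p)$ and
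\[
|\widehat\cL\,\triangle\,\cL(G)|\le6\Delta^7\,r(b,4).
\]
In particular, it returns the skeleton and v-structures of $G$ when $r(b,4)=0$.
\end{thm}

\subsection{Random graphs}
Fix $\Delta\ge3$, and let the skeleton be a uniformly random $\Delta$-regular graph. An adversary who sees it chooses the orientation, the error variances and the weights, subject to \eqref{eq:M} and $|B_{ij}|\ge b$ on all edges, with $M$ and $b$ fixed. For example, unit error variances and weights of absolute value in $[b,1/(2\Delta)]$ always give $M=4$. The number of cycles of length at most $2\Delta$ is bounded in probability \citep{bol}. Hence, from $O(\log p)$ samples, the ordinary $\ell_0$-penalized likelihood with $D=\Delta$ and the linear program each make only $O_P(1)$ errors among order $p$ families.

\section{Comparison}\label{sec:comp}

The closest results are those of \citet{aaz} and \citet{vb}. Theorem~\ref{thm:main} differs from them in three ways.
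\begin{enumerate}
\item Its target is the Markov equivalence class of the generating DAG. Their general guarantees concern a DAG attached to an estimated ordering.
\item The weights enter only through $M$ and the edges of $G$. The regressions along other orderings may be dense and may have arbitrarily small coefficients.
\item It needs no beta-min assumption. A weak edge adds a bounded number of errors.
\end{enumerate}
In exchange, the bound is informative only when short cycles are few. Compared with \citet{lhl}, the rate $b^{-4}\log p$ is the same, but the class of graphs grows from forests to all graphs of girth five. This class contains expanders and distributions that are not faithful even to the adjacencies of $G$.

\section{Discussions}\label{sec:disc}

\subsection{Non-Gaussian errors}
Theorems~\ref{thm:main} and~\ref{thm:lp} use the data only through the event \eqref{eq:event}, and the model only through its covariance matrix. They therefore hold for any linear structural equation model with uncorrelated errors and any estimate of $\Sigma$ that satisfies \eqref{eq:event}. This includes sub-Gaussian data, with adjusted constants.

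\subsection{Limitations}
We have not optimized the powers of $D$ and $M$. The girth in Theorem~\ref{thm:ident}(b) is very large, and we do not know whether an absolute constant suffices. Our loss is the likelihood. The results do not cover the least squares loss of \citet{aaz}, which distinguishes between Markov equivalent DAGs.

\section{Outline of proofs}\label{sec:outline}

Every pair with $\Theta_{ij}\neq0$ must be covered by any DAG that fits well. We put weights on the pairs so that no vertex set covers more weight than the penalty it pays as a family. This forces every competitor to pay at least as much as $G^\circ$, and near equality forces it to use nearly the same families.

\subsection{Weights on pairs}
For $\varphi_1$, give each good edge weight $1$. For $\varphi_2$, give each good edge weight $2$ and each wedge weight $1$. All other pairs have weight $0$. By Lemma~\ref{lem:entries}, good edges and wedges are distinct and each wedge has a unique child. So the total weight is $\Phi(G^\circ)$.

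Let $\nu(F)$ be the total weight of the pairs in $F$. Call $F$ an \emph{in-star} with centre $c\in F$ if $|F|\ge2$ and $i\to c$ is a good edge for each $i\in F\setminus\{c\}$.

\begin{lemma}\label{lem:weights}
Assume Condition~\ref{cond}, and let $|F|=k+1$ with $1\le k\le D$. Then $\nu(F)\le\varphi(k)$. If equality holds, then $G^\circ[F]$ is a tree of diameter at most $g/2$, and for $\varphi_2$ the set $F$ is an in-star.
\end{lemma}

\begin{proof}
For $\varphi_1$, the graph $G^\circ[F]$ is a forest because $|F|\le2D=g$. It has at most $k$ edges, with equality only for a tree.

For $\varphi_2$, let $i_v$ and $o_v$ be the in-degree and out-degree of $v$ in $G^\circ[F]$. This graph has $\sum_vo_v$ edges, and $\sum_v\{\binom{o_v}2+i_vo_v\}$ paths of length two whose middle vertex is not a collider. By Lemma~\ref{lem:entries}(b), the endpoints of these paths form distinct pairs of weight zero. Therefore
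\begin{align*}
\nu(F)&\le\binom{k+1}2+\sum_v\Big\{o_v-\binom{o_v}2-i_vo_v\Big\}\\
&\le\binom{k+1}2+\#\{v:o_v\ge1\}-\sum_vi_vo_v .
\end{align*}
Since $G^\circ[F]$ has a sink, the last expression is at most $\binom{k+1}2+k=\varphi_2(k)$. Equality requires that there be exactly one sink and that no other vertex have an incoming edge. Then $F$ is an in-star.
\end{proof}

\subsection{Penalty and fit}
Put $\kappa=b^2/(4M^3)$. For a DAG $H$, call a pair $\{i,j\}$ \emph{discrepant} if $|(\Theta_H-\Theta)_{ij}|\ge\kappa$, and let $t(H)$ be the number of discrepant pairs. The first proposition says that an incorrect family costs either penalty or discrepancy.

\begin{prop}\label{prop:comb}
Under Condition~\ref{cond}, every DAG $H$ with in-degrees at most $D$ satisfies
\[
\Phi(H)-\Phi(G)\ \ge\ \frac{N(H)}{5D^6}-2Dr-3t(H).
\]
\end{prop}

The second says that discrepancies cost likelihood. Its noise term is proportional to $N(H)$ and not to $p$, which is what allows exact recovery when $p\gg n$. For a matrix $A$ whose principal submatrices on the families of $H$ are positive definite, let
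\[
f_H(A)=\sum_v\big\{\log\det A_{\pa_H(v)\cup\{v\}}-\log\det A_{\pa_H(v)}\big\},
\]
so that $Q(H)=f_H(\hS)+\lambda\Phi(H)$.

\begin{prop}\label{prop:fit}
Let $m=D+1$. Suppose that $\|\hS-\Sigma\|_\infty\le\delta$ and $Mm\delta\le1/32$. If $G$ and $H$ have in-degrees at most $D$, then
\[
f_H(\hS)-f_G(\hS)\ \ge\ \frac{\kappa^2}{736M^2m}\,t(H)-91M^2m^3\delta^2N(H).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}
The products $X_iX_j$ have sub-exponential norm $O(M)$. By Bernstein's inequality \citep[Theorem~2.8.1]{ver} and a union bound, if $n\ge c_5\log p$ then
\begin{equation}\label{eq:event}
\|\hS-\Sigma\|_\infty\le\delta:=c_3M\sqrt{\log p/n}
\end{equation}
with probability at least $1-1/p$. For $c_1$ large and $c_2$ small, \eqref{eq:lambda} implies $n\ge c_5\log p$, $Mm\delta\le1/32$, and
\[
910\,M^2m^3D^6\delta^2\le\lambda\le\frac13\cdot\frac{\kappa^2}{736M^2m}.
\]
Add $\lambda$ times Proposition~\ref{prop:comb} to Proposition~\ref{prop:fit}. The coefficient of $t(H)$ is nonnegative, so on the event \eqref{eq:event},
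\[
Q(H)-Q(G)\ge\lambda\Big(\frac{N(H)}{10D^6}-2Dr\Big)
\]
for all $H$ simultaneously. The left side is at most zero for $H=\hG$. \qed

\appendix

\section{Proofs of technical results}

\subsection{Proof of Lemma~\ref{lem:head}}
Write $w=w^c$. By Lemma~\ref{lem:entries}, $\Theta_{ij}=w_iw_j$ for $i\ne j$ in $F$, so $d(c)=0$. By \eqref{eq:w}, $J=\Sigma_F^{-1}$ equals $ww^T+J'$, where $J'=\Sigma_{F\setminus\{c\}}^{-1}$. Let $a$ and $e$ be distinct parents of $c$. The second expression in \eqref{eq:w} gives $w^a_iw^a_j=J_{ai}J_{aj}/J_{aa}$. Hence
\[
w^a_aw^a_e-\Theta_{ae}=J'_{ae},\qquad
\Theta_{ce}-w^a_cw^a_e=\frac{w_cw_eJ'_{aa}-w_aw_cJ'_{ae}}{J_{aa}} .
\]
We have $|w_cw_e|\ge b/M$, $J'_{aa}\ge1/\Sigma_{aa}\ge1/M$, $|w_aw_c|\le M$ and $J_{aa}\le M$. If $|J'_{ae}|<b/(2M^3)$, the second difference therefore exceeds $b/(2M^3)$ in absolute value. \qed

\subsection{Proof of Proposition~\ref{prop:comb}}
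Write $t=t(H)$, and consider only families with at least two members. Each has at most $\binom{D+1}2\le D^2$ pairs.

\smallskip\noindent\emph{Step 1: accounting.}
Let $\mu(e)$ be the number of families of $H$ that cover the pair $e$. Define
\[
x_1=\sum_{F}\big\{\varphi(|F|-1)-\nu(F)\big\},\qquad x_2=\sum_e\nu(e)\,(\mu(e)-1)_+,\qquad x=x_1+x_2,
\]
where $F$ ranges over the families of $H$. All summands are nonnegative integers, by Lemma~\ref{lem:weights}. Since $\sum_F\nu(F)=\sum_e\nu(e)\mu(e)$,
\[
x=\Phi(H)-\Phi(G^\circ)+\sum_{e:\,\mu(e)=0}\nu(e).
\]
An uncovered pair of positive weight is discrepant, by Lemma~\ref{lem:entries}. Also $0\le\Phi(G)-\Phi(G^\circ)\le(D+1)r$. Thus
\begin{equation}\label{eq:x}
\Phi(H)-\Phi(G)\le x\le\Phi(H)-\Phi(G)+(D+1)r+2t .
\end{equation}

\smallskip\noindent\emph{Step 2: regular families.}
Call a family $F$ of $H$ \emph{regular} if $\nu(F)=\varphi(|F|-1)$ and no other family of $H$ covers a good edge inside $F$. At most $x_1+2x_2\le2x$ families are irregular.

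Two regular families share at most one vertex. Indeed, by Lemma~\ref{lem:weights} they are spanned by edge-disjoint trees of good edges, each of diameter at most $g/2$. Two common vertices would give a cycle of good edges of length at most $g$.

Call a pair \emph{spoiled} if it is discrepant or is covered by an irregular family. There are at most $t+2D^2x$ spoiled pairs. Let $F$ be a regular family with no spoiled pair, and let $w'$ be its regression vector. No other family of $H$ covers a pair of $F$, so
\begin{equation}\label{eq:match}
|\Theta_{ij}-w'_iw'_j|<\kappa\qquad\text{for all }i\ne j\in F .
\end{equation}

We claim that such an $F$ is an in-star. For $\varphi_2$ this is Lemma~\ref{lem:weights}. For $\varphi_1$, each $i\in F$ lies on an edge $\{i,j\}$ of the tree $G^\circ[F]$, and $|w'_iw'_j|>b/M-\kappa\ge b/(2M)$. By \eqref{eq:w}, $|w'_i|>b/(2M^{3/2})$ for all $i\in F$. So for any path $i-c-j$ in the tree we have $|w'_iw'_j|>\kappa$, and \eqref{eq:match} gives $\Theta_{ij}\ne0$. By Lemma~\ref{lem:entries}(b), $i\to c\leftarrow j$. A tree in which every path of length two is a collider is an in-star.

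\smallskip\noindent\emph{Step 3: most families of $G$ appear in $H$.}
Call a pair \emph{tainted} if it is spoiled or lies in a regular family that contains a spoiled pair. A spoiled pair lies in at most one regular family, so at most $D^2(t+2D^2x)$ pairs are tainted.

Let $F$ be a good family of $G$ with head $c$ and no tainted pair. Each pair of $F$ has $|\Theta_{ij}|\ge\kappa$ and is not discrepant, so a family of $H$ covers it. That family is regular and has no spoiled pair, so it is an in-star. An in-star lies inside the $G$-family of its centre, and $F$ shares no pair with another family of $G$. Hence this in-star has centre $c$ and lies in $F$.

Fix a parent $i$ of $c$, and let $F'$ be the family of $H$ that covers $\{i,c\}$. For any other parent $j$, the family covering $\{i,j\}$ contains both $i$ and $c$, so it equals $F'$. Thus $F'=F$. If $|F|\ge3$, then \eqref{eq:match} and Lemma~\ref{lem:head} show that its head in $H$ is $c$. So $F$ contributes the same entry to $\cL(G)$ and $\cL(H)$.

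\smallskip\noindent\emph{Step 4: counting.}
At most $r$ families of $G$ are not good, and good families share no pairs. Hence
\[
y:=|\cL(G)\setminus\cL(H)|\le r+D^2t+2D^4x .
\]
Common entries contribute equally to $\Phi(H)$ and $\Phi(G)$, and each entry contributes at least $1$. So \eqref{eq:x} gives $|\cL(H)\setminus\cL(G)|\le x+\varphi(D)y$. Since $\varphi(D)+1\le2D^2$,
\[
N(H)\le x+2D^2y\le5D^6(x+r+t).
\]
The upper bound in \eqref{eq:x} and $D+2\le2D$ finish the proof. \qed

\section{Auxiliary results for the likelihood}

Put $Z=\Theta_H-\Theta$ and $\cK=f_H(\Sigma)-f_G(\Sigma)$. The regression vectors of $H$ form a triangular matrix up to permutation, and each has $w^T\Sigma w=1$. Therefore $\tr(\Sigma\Theta_H)=p$ and $\cK=-\log\det(\Sigma\Theta_H)$. We use repeatedly that
\begin{equation}\label{eq:logdet}
|\log\det(I+Y)-\tr Y|\le\|Y\|_F^2\qquad\text{for symmetric $Y$ with }\|Y\|\le1/2 .
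\end{equation}
A competitor may have vertices of very large out-degree, so $\cK$ does not control $\|Z\|_F^2$. The following substitute suffices.

\begin{lemma}\label{lem:split}
If $H$ has in-degrees at most $m-1$, then $Z=Z_1+Z_2$ with $\|Z_1\|_F^2\le88M^2m\cK$ and $\|Z_2\|_1\le8Mm\cK$.
\end{lemma}

\begin{proof}
Let $T$ be symmetric with $\|T\|\le1/(2M)$. Apply the inequality $\tr(A\Theta_H)-p\ge\log\det(A\Theta_H)$ to $A=\Sigma-T\succ0$, and \eqref{eq:logdet} to $Y=-\Sigma^{-1/2}T\Sigma^{-1/2}$. This gives
\begin{equation}\label{eq:dual}
\cK\ge\tr(TZ)-M^2\|T\|_F^2 .
\end{equation}

Write $K=\Theta_H$. Let $U=\{u:K_{uu}>2M\}$, and let $W$ be its complement. Take $T$ diagonal, with entries $1/(2M)$ on $U$ and zero on $W$. Since $\Theta_{uu}\le M$, \eqref{eq:dual} gives
\[
\cK\ge\sum_{u\in U}\Big(\frac{K_{uu}}{2M}-\frac34\Big)\ge\frac1{8M}\sum_{u\in U}K_{uu}.
\]
So $\sum_{u\in U}K_{uu}\le8M\cK$ and $|U|\le4\cK$.

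A vector $w$ with at most $m$ nonzero entries satisfies $ww^T\preceq m\operatorname{diag}(w_i^2)$. Hence $\|K_{WW}\|\le2Mm$, and so $\|Z_{WW}\|\le2Mm$. Taking $T=Z_{WW}/(4M^2m)$ in \eqref{eq:dual} gives $\|Z_{WW}\|_F^2\le8M^2m\cK$.

Since $K$ is positive semidefinite, $\|K_{uW}\|_2^2\le K_{uu}\|K_{WW}\|$. Thus $\|K_{UW}\|_F^2\le16M^2m\cK$. The rows of $\Theta$ indexed by $U$ have total squared norm at most $M^2|U|\le4M^2\cK$.

Let $Z_2$ be the block $K_{UU}$, padded with zeros. Applying Cauchy--Schwarz to each regression vector gives $\|Z_2\|_1\le m\sum_{u\in U}K_{uu}\le8Mm\cK$. Summing over the four blocks of $Z_1=Z-Z_2$ gives $\|Z_1\|_F^2\le(8m+64m+16)M^2\cK$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fit}}
At a discrepant pair, one of $Z_1$ and $Z_2$ has absolute value at least $\kappa/2$. Since $\kappa\le1\le M$, Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:t}
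t(H)\le\frac{4\|Z_1\|_F^2}{\kappa^2}+\frac{2\|Z_2\|_1}\kappa\le\frac{368M^2m}{\kappa^2}\,\cK .
\end{equation}

Write $N=N(H)$. The difference $f_H(A)-\sum_v\log A_{vv}$ is the sum, over families $F$ with head $v$ and $|F|\ge2$, of
\[
\log\det A_F-\log\det A_{F\setminus\{v\}}-\log A_{vv}.
\]
When $|F|=2$ this term does not depend on the head. Common entries of $\cL(H)$ and $\cL(G)$ therefore cancel. So $f_H-f_G$ is a signed sum of $3N$ log-determinants of principal submatrices, each inside one of $N$ sets of size at most $m$.

By \eqref{eq:w}, the gradient of $f_H-f_G$ at $\Sigma$ is $Z$. In particular, $Z$ has at most $Nm^2$ nonzero entries. Apply \eqref{eq:logdet} to each log-determinant, with $Y=\Sigma_S^{-1/2}(\hS-\Sigma)_S\Sigma_S^{-1/2}$ and $\|Y\|_F\le Mm\delta$. This yields
\[
f_H(\hS)-f_G(\hS)\ge\cK-\delta\|Z\|_1-3M^2m^2\delta^2N .
\]
By Lemma~\ref{lem:split} and $Mm\delta\le1/32$,
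\[
\delta\|Z\|_1\le\delta m\sqrt N\,\|Z_1\|_F+\delta\|Z_2\|_1\le\frac\cK4+88M^2m^3\delta^2N+\frac\cK4 .
\]
Combining these bounds with \eqref{eq:t} proves the proposition. \qed

\section{Lower bounds and applications}

\subsection{Proof of Theorem~\ref{thm:lower}}
(a) Choose a triangle or, if there is none, a four-cycle, which then has no chord. Order its vertices first, orient all remaining edges along the ordering, and give them any nonzero weights. It suffices to find two factorizations of the distribution of the cycle, since all other parent sets can be left unchanged. All variables on the cycle will have unit variance.

For a triangle, we use the standard example $\Sigma_{13}=\Sigma_{23}=1/2$, $\Sigma_{12}=1/4$. Regression in the order $1,2,3$ gives three nonzero weights and in-degrees $0,1,2$. The chain $1\to3\to2$ represents the same distribution with in-degrees $0,1,1$.

For a four-cycle, let $(X_1,X_2)$ and $(X_3,X_4)$ each have identity covariance, with cross-covariance
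\[
R=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Since $RR^T=R^TR=I/2$, each pair has conditional covariance $I/2$ given the other. So the distribution is represented by the DAG with all four edges directed from $\{1,2\}$ to $\{3,4\}$, and also by its reversal. Both have weights $\pm1/2$ and in-degrees $0,0,2,2$, and their v-structures differ.

(b) Take $r/4$ independent copies of the four-cycle, and let the other variables be independent standard normals. The smallest eigenvalue of $\Sigma$ is at least $1-1/\sqrt2>1/4$. The two DAGs give the same distribution and their lists differ in $r$ entries. The claim follows from the triangle inequality.

(c) The argument is the usual one for polytrees \citep[cf.][]{lhl}. Form $\lfloor p/3\rfloor$ independent triples with unit variances. Under $P_0$ each triple is a chain $a\to c\to e$ with weights $b$. Under $P_i$ the $i$th triple is instead $a\to c\leftarrow e$ with weights $b$. All eigenvalues are at least $1-2b\ge1/2$. The two laws of the triple have the same $(a,c)$ and $(c,e)$ marginals. So $\mathrm{KL}(P_i\|P_0)$ is the conditional mutual information of $a$ and $e$ given $c$ under $P_i$, namely
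\[
-\tfrac12\log\big(1-b^4/(1-b^2)^2\big)\le b^4 .
\]
The models $P_i$ have distinct equivalence classes, and Fano's inequality gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:ident}}
Choose $M$ to satisfy \eqref{eq:M}, and $b\le1$ below all edge weights in absolute value. Since $\Theta_H=\Theta$, we have $t(H)=0$. Part (a) is then Proposition~\ref{prop:comb} with $D=p$ and $r=0$.

For (b), suppose that $H$ represents $\Sigma$ and $|H|\le|G|$. We show that $H$ is equivalent to $G$. We may assume that all regression coefficients of $H$ are nonzero. Indeed, deleting the zero ones leaves a representation, and once that is shown to be equivalent to $G$, it has $|G|$ edges and nothing was deleted.

Let $\ell_u$ be row $u$ of the matrix whose columns are the regression vectors of $H$. Then $\langle\ell_u,\ell_{u'}\rangle=\Theta_{uu'}$, and the support $R_u$ of $\ell_u$ consists of $u$ and its children in $H$. Put $s=\Delta+1$ and $D=s^{2s+1}$. Call $u$ \emph{light} if $|R_u|\le s$, and \emph{heavy} otherwise.

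\smallskip\noindent\emph{Each family of $H$ has at most $D$ light members.}
Fix a family with head $c$, and let $I$ be a set of its light members whose rows are pairwise orthogonal. For $Y\ni c$ with $|Y|\le s$, put $I_Y=\{u\in I:Y\subset R_u\}$. We show by downward induction on $y=|Y|$ that $|I_Y|\le s^{2(s-y)+1}$, as in the sunflower lemma of \citet{er}.

Take a maximal subset of $I_Y$ whose sets $R_u\setminus Y$ are pairwise disjoint. The restrictions of its rows to $Y$ are nonzero and pairwise orthogonal, so it has at most $y$ members. For $y=s$ this subset is all of $I_Y$. For $y<s$, every other member of $I_Y$ belongs to $I_{Y\cup\{z\}}$ for one of at most $y(s-y)$ coordinates $z$. So
\[
|I_Y|\le y+y(s-y)s^{2(s-y)-1}\le s^{2(s-y)+1}.
\]
Taking $Y=\{c\}$ gives $|I|\le s^{2s-1}$. Each row of $\Theta$ has at most $\Delta^2$ nonzero off-diagonal entries. A greedy choice therefore gives a set $I$ containing at least a fraction $1/s^2$ of the light members of the family. This proves the claim.

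\smallskip\noindent\emph{No vertex is heavy.}
Let $W$ and $U$ be the sets of light and heavy vertices. The girth exceeds $2D$, so every edge of $G$ is good and is covered by a family of $H$. Moreover, the light members of each family span a forest in $G$. Every light vertex lies in its own family. Hence the number of edges of $G$ inside $W$ is at most
\[
\sum_F\big(|F\cap W|-1\big)_+\le\sum_{u\in W}\big(|R_u|-1\big),
\]
where $F$ ranges over all $p$ families of $H$. At most $\Delta|U|$ edges of $G$ meet $U$, while each heavy vertex has at least $\Delta+1$ children in $H$. Thus $|H|\ge|G|+|U|$, and $U$ is empty.

It follows that $H$ has in-degrees at most $D$. Proposition~\ref{prop:comb} with $\varphi_1$ and $r=t(H)=0$ now gives $N(H)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:lp}}
Work on the event \eqref{eq:event}, with $D=\Delta$, $\varphi=\varphi_2$ and $g=4$. For $c_4$ large we have $L^2\delta\le b^2/(25M^3)$.

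\smallskip\noindent\emph{Estimation.}
Each column $\theta$ of $\Theta$ has at most $\Delta^2+1$ nonzero entries and Euclidean norm at most $M$. So $\|\theta\|_1\le L$, and $\theta$ is feasible in the first step. The solution $\widehat\theta$ therefore has $\|\widehat\theta\|_1\le L$ and $\|\Sigma\widehat\theta-e_u\|_\infty\le2L\delta$. Multiplying by $\Theta$ gives $\|\widehat\Theta-\Theta\|_\infty\le2L^2\delta<b^2/(2M)$.

Consequently $\cP$ contains every pair of positive weight, and every pair in $\cP$ is covered by a family of $G$. In particular, $\cP$ has degree at most $\Delta^2$. So \eqref{eq:lp} has at most $p(\Delta^2+1)^\Delta$ variables, which gives the running time.

For $|S|\le\Delta+1$ we have $\|\hS_S^{-1}-\Sigma_S^{-1}\|\le2M^2(\Delta+1)\delta$. By \eqref{eq:w}, each $d(a)$ is computed with error at most $6L^2\delta<b/(4M^3)$. By Lemma~\ref{lem:head}, every good family that is listed receives its true head.

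\smallskip\noindent\emph{The linear program.}
Let $\cC$ be the set of good families, and let $\Phi_\cC\le\Phi(G^\circ)$ be their total penalty. Setting $z_F=1$ on $\cC$ and on each of the at most $D^2r$ remaining pairs of $\cP$ is feasible. So the optimal value is at most $\Phi_\cC+2D^2r$.

For an optimal $z$, put $\mu(e)=\sum_{F\supset e}z_F$ and
\[
x_1=\sum_Fz_F\big\{\varphi(|F|-1)-\nu(F)\big\},\qquad x_2=\sum_{e\in\cP}\nu(e)(\mu(e)-1).
\]
The optimal value equals $\Phi(G^\circ)+x_1+x_2$, so $x_1+x_2\le2D^2r$. By Lemma~\ref{lem:weights}, the sets that are not in-stars have total mass at most $x_1$.

Let $F\in\cC$ have head $c$. Let $\alpha_F$ be the mass of the sets that cover a pair of $F$ and are not in-stars. Let $\beta_F$ be the sum of $\mu(e)-1$ over the edges $e$ into $c$. An in-star that covers a pair of $F$ has centre $c$ and lies in $F$.

Fix a parent $i$ of $c$. The in-stars containing $\{i,c\}$ have mass between $1-\alpha_F$ and $1+\beta_F$. For each other parent $j$, those that also contain $j$ have mass at least $1-\alpha_F$. So those that omit $j$ have mass at most $\alpha_F+\beta_F$. A union bound over $j$ gives $z_F\ge1-D(\alpha_F+\beta_F)$. Good families share no pairs, so $\sum_F\alpha_F\le D^2x_1$ and $\sum_F\beta_F\le x_2$. Hence
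\[
\sum_{F\in\cC}(1-z_F)_+\le2D^5r .
\]

It follows that at most $4D^5r$ good families are not listed, and at most $r$ further entries of $\cL(G)$ are not good. The sets outside $\cC$ have total cost at most $2D^2r+\varphi(D)\cdot2D^5r\le2D^2r+4D^7r$, and each listed one costs more than $1$. The number of errors is therefore at most $(4D^5+1+2D^2+4D^7)r\le6D^7r$. \qed

\end{document}
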